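\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{\mathop{\mathbb E}}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[1]{\langle #1\rangle}
\def\bx{{\bf x}}
\def\bT{{\bf T}}
\def\bU{{\bf U}}
\def\bZ{{\bf Z}}
\def\eps{\epsilon}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\medbreak\noindent{\em Proof of #1. }}{\hfill\qed\medbreak}

\begin{document}

\title{Unbounded ARV Integrality Gaps in Circulant Graphs}
\author{Claude}
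\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Arora-Rao-Vazirani SDP relaxation of uniform sparsest cut has an unbounded integrality gap on Abelian Cayley graphs. The gap already occurs on simple, unweighted Cayley graphs of cyclic groups.

The proof has two parts. A cut of the circle can put only a limited amount of Fourier weight on dyadic frequencies, in terms of its boundary. We construct translation-invariant metrics of negative type that exceed this limit by an arbitrary factor. Then we show that such metrics can be transferred to the quotient of a high-dimensional space by a random lattice, where the excess becomes a gap between the average distance in an SDP solution and the average distance in any cut.

The gap was known to be bounded on Abelian Cayley graphs of bounded degree or of bounded exponent. Our result shows that no bound holds for the whole class.
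\end{abstract}

\section{Introduction}

This paper concerns the power of semidefinite programming for uniform sparsest cut in highly symmetric graphs. For a $d$-regular graph $G=(V,E)$ on $n$ vertices, the expansion of a set $S$ and of the graph are
$$\phi(S):=\frac{|E(S,\bar S)|}{d\,|S|},\qquad \phi(G):=\min_{0<|S|\le n/2}\phi(S).$$
Up to a factor of 2, computing $\phi(G)$ is the uniform sparsest cut problem. We write $\sdp(G)$ for the value of its Arora-Rao-Vazirani (ARV) relaxation, also called the Goemans-Linial relaxation. The ratio $\phi(G)/\sdp(G)$ is the integrality gap of $G$.

In general graphs the gap is $O(\sqrt{\log n})$ \cite{ARV09}. Following the work of Khot and Vishnoi \cite{KV15} on non-uniform demands, Devanur, Khot, Saket and Vishnoi \cite{DKSV06} showed that it can be $\Omega(\log\log n)$, and Kane and Meka \cite{KM13} raised this to $\exp(\Omega(\sqrt{\log\log n}))$. Two recent preprints give a lower bound of $\Omega(\sqrt{\log n}/(\log\log n)^3)$ \cite{Ope26a} and NP-hardness of every constant-factor approximation \cite{Ope26b}.

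These limitations make it important to know on which graphs the relaxation does well. Oveis Gharan and Trevisan \cite{OT13} proved that the gap is $O(\sqrt{\log k})$ if the $k$-th eigenvalue of the normalized Laplacian, or the expansion of small sets, is large enough compared with $\sdp(G)$. Under related assumptions, Guruswami and Sinop \cite{GS13} and Arora, Ge and Sinop \cite{AGS13} obtain approximation schemes from the Lasserre hierarchy.

Abelian Cayley graphs are a natural next class. They include cycles, hypercubes and noisy hypercubes, they can have many small eigenvalues, and their eigenvectors are known explicitly. Several results suggest that the relaxation should be accurate on them. Over $\Z_2^k$ the second eigenvalue already determines $\phi(G)$ up to a constant, and the same is true, with a constant depending on the exponent, over any group of bounded exponent. In degree $d$, the Buser inequality of Klartag, Kozma, Ralli and Tetali \cite{KKRT16} makes spectral partitioning an $O(\sqrt d)$-approximation, and Oveis Gharan and Trevisan showed that the ARV gap is $O(\sqrt d)$ as well \cite{Tre21}. An approximation scheme for low degree was given by d'Orsi, Jones, Ruotolo, Vadhan and Zhang \cite{DJRVZ24}, and Stamoulis \cite{Sta26} recently proved further bounds on the gap in this class. To our knowledge, it has remained open whether the gap is bounded by an absolute constant on all Abelian Cayley graphs.

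\subsection{Our Results}

We show that it is not. A {\em circulant graph} is a Cayley graph of a cyclic group.

\begin{theorem}\label{thm:main}
For every $K\ge1$ there are infinitely many simple, connected, unweighted circulant graphs $G$ such that
$$\phi(G)\ge K\cdot\sdp(G).$$
\end{theorem}

So no rounding scheme for the ARV relaxation loses only a constant factor on Abelian Cayley graphs. In the language of embeddings, the theorem says that invariant metrics of negative type on cyclic groups fail to embed into $\ell_1$ even on average.

\begin{corollary}\label{cor:embed}
For every $K\geq 1$ there are $n$ and a nonzero translation-invariant metric $D$ of negative type on $\Z_n$ such that every $1$-Lipschitz map $F:(\Z_n,D)\to\ell_1$ satisfies
$$\E_{u,v}\norm{F(u)-F(v)}_1\le\frac1K\E_{u,v}D(u,v).$$
\end{corollary}

The result is qualitative. One step of the proof, Lemma~\ref{lem:sine}, is a duality and compactness argument, and we do not obtain a rate at which the gap grows with $n$. We also make no claim about higher levels of the Sherali-Adams or Lasserre hierarchies.

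\subsection{Profiles and Quotient Graphs}

Restrict a cut of an Abelian Cayley graph to the line spanned by one generator. This gives a periodic $\{0,1\}$-valued function, say with $v$ jumps per unit length. We show (Lemma~\ref{lem:line}) that
\begin{equation}\label{eq:introline}
\sum_{P\text{ a power of }2}\frac1P\cdot\big(\text{Fourier weight on frequencies of order $P$}\big)\le4v.
\end{equation}
Each term of the sum is $O(v)$, and this much follows from the triangle inequality. The point of \eqref{eq:introline} is that the number of scales does not appear on the right.

Our first theorem constructs periodic functions on the line, which we call {\em profiles}, that together violate \eqref{eq:introline} by an arbitrary factor. They obey the triangle inequality exactly, in a form that persists in every dimension.

A violation of \eqref{eq:introline} is not yet an integrality gap, because the left side is not an average distance. Our second theorem makes it one. We pass to a torus $\R^m/L$ in which every character of order $P$ has at least $WP$ coordinates of order $P$, for a parameter $W$. Summing \eqref{eq:introline} over the coordinates then bounds the variance of any cut by its boundary. The profiles survive in the quotient and give an SDP solution that beats this bound.

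\subsection{Techniques}

\subsubsection{The Profile Theorem}

The obvious candidate for violating \eqref{eq:introline} is the lacunary sum $\sum_j2^j(1-\cos(2\pi t/2^j))$. With $k$ terms it is comparable to $|t|$ over its range, so it satisfies an approximate triangle inequality. But its derivative can be as large as $\Omega(k)$, so it is far from satisfying the exact one. We overcome three difficulties.

The first is to bound the derivative by adding further frequencies, all of which must have nonnegative coefficients. We show that this is possible, using weak limits of modulated measures in the manner of Helson \cite{Hel54}. The result is a $1$-Lipschitz periodic function $r$ with a large weight on dyadic frequencies.

The second is that $r$ is quadratic, and so not subadditive, near the origin. Correcting it there creates negative Fourier coefficients, and covering those by a true cut metric would cost more than $r$ gains. We therefore use many copies of $r$ at widely separated scales. The gains add up, while the large negative coefficients lie in disjoint frequency ranges and are paid for only once.

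The third is that in the quotient each dyadic order is carried by its own family of characters, and these families saturate at different points. This disturbs the cancellation that makes $r$ Lipschitz. We add a weak damping term to each family, which makes the total disturbance independent of the number of copies. It is then absorbed by the concavity of $1-e^{-u}$.

\subsubsection{The Transfer Theorem}

Khot and Naor \cite{KN06} used quotients by codes and lattices to rule out good embeddings. Barak et al.\ \cite{BGH15} and Gopalan, Vadhan and Zhou \cite{GVZ14} related embeddings of such quotients to local testers. We use both ideas. The dual of our lattice is built from a chain of random binary codes, one for each dyadic order, as in Construction D of Barnes and Sloane \cite{BS83}. The SDP solution comes from sparse random characters that are only a constant factor heavier than the codes require. Enough of them lie in the dual lattice that a periodization argument, of the kind used for Gaussians by Banaszczyk \cite{Ban93}, shows that the local geometry is preserved. Finally, we replace the torus by a fine cyclic subgroup, following the approximation of lattices by Paz and Schnorr \cite{PS87}.

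\section{Preliminaries}

\subsection{SDP Relaxation}

The ARV relaxation assigns vectors $\bx_v$, not all equal, to the vertices:
\begin{equation}\label{eq:arv}
\begin{aligned}
\sdp(G):=\min\quad&\frac{\E_{(u,v)\in E}\norm{\bx_u-\bx_v}^2}{\E_{u,v\in V}\norm{\bx_u-\bx_v}^2}\\
\text{subject to}\quad&\norm{\bx_u-\bx_v}^2\le\norm{\bx_u-\bx_w}^2+\norm{\bx_w-\bx_v}^2\qquad\forall u,v,w\in V.
\end{aligned}
\end{equation}
Other common normalizations differ from this one by an absolute constant. The distance $\norm{\bx_u-\bx_v}^2$ of a feasible solution is a metric of {\em negative type}. The indicator of a set $S$ of measure $\mu\le1/2$ is feasible and has value $\phi(S)/(1-\mu)$.

A function $D$ on an Abelian group is {\em subadditive} if $D(x+y)\le D(x)+D(y)$ for all $x,y$.

\begin{fact}\label{fact:sdp}
Let $G$ be the Cayley graph of a finite Abelian group $\Gamma$ with generators $\pm\gamma_1,\ldots,\pm\gamma_m$. Suppose that $D=\sum_\chi c_\chi(1-\mathrm{Re}\,\chi)$, where $\chi$ ranges over the characters and $c_\chi\ge0$. If $D$ is nonzero and subadditive, then $\sdp(G)\le\max_iD(\gamma_i)/\E_xD(x)$.
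\end{fact}

Indeed, $\bx_u=(\sqrt{c_\chi/2}\,\chi(u))_\chi$ has $\norm{\bx_u-\bx_v}^2=D(u-v)$. Note that the indicator of $x\neq0$ has the required form, with $c_\chi=1/|\Gamma|$.

\subsection{Notations}

We write $e(t):=e^{2\pi it}$ and $|t|_P:=\dist(t,P\Z)$. Logarithms are in base 2. The dual of a lattice $L\subset\R^m$ is $L^*:=\{\xi:\ip{\xi,x}\in\Z\ \ \forall x\in L\}$. Given $\tau>0$, a function $\psi:\R\to\R$ and $x\in\R^m$, we put
$$\psi[x]:=\tau\sum_{\ell=1}^m\psi(x_\ell).$$

For $P>0$ let
\begin{equation}\label{eq:parabola}
p_P(t):=|t|_P\Big(1-\frac{|t|_P}P\Big)=\sum_{n\ge1}\frac P{\pi^2n^2}\Big(1-\cos\frac{2\pi nt}P\Big).
\end{equation}
This is a concave nondecreasing function of $|t|_P$, so it is subadditive. Also $\frac12|t|_P\le p_P(t)\le|t|_P$.

\subsection{Profiles}

\begin{definition}
Let $P\in\{1,2,4,\ldots\}$. A {\em profile of period $P$} is a function
$$\psi(t)=\sum_{n\ge1}c_n\Big(1-\cos\frac{2\pi nt}P\Big),\qquad c_n\ge0,\quad\sum_nc_n<\infty,\quad c_1\ge P.$$
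A {\em system} is a finite list of profiles $\psi_i$, possibly of different periods, with weights $w_i>0$. Its {\em mass} is $\sum_iw_i$. It has {\em slope at most $s$} if $\sum_iw_i\psi_i(t)\le s|t|$ for all $t$. It is {\em subadditive} if, for every $m$ and every $\tau>0$, the function
\begin{equation}\label{eq:Phi}
\Phi(x):=\sum_iw_i\big(1-e^{-\psi_i[x]}\big)
\end{equation}
is subadditive on $\R^m$.
\end{definition}

For example, $10p_P$ is a profile, and by itself it forms a subadditive system of mass $1$ and slope at most $10$.

\section{Statement of Our Results}

\begin{theorem}[Profile Theorem]\label{thm:profile}
For every $K\ge1$ there is a subadditive system of mass at least $K$ and slope at most $23$.
\end{theorem}

\begin{theorem}[Transfer Theorem]\label{thm:transfer}
If there is a subadditive system of mass $M$ and slope at most $s$, then there are infinitely many simple, connected, unweighted circulant graphs $G$ with
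$$\phi(G)\ge\frac{M}{2\cdot10^4\,s}\cdot\sdp(G).$$
\end{theorem}

Together these give Theorem~\ref{thm:main}. For Corollary~\ref{cor:embed}, take $G$ from Theorem~\ref{thm:main}, and let $D$ be the metric of an optimal solution of \eqref{eq:arv}, averaged over translations. A finite $\ell_1$ metric is a nonnegative combination of cuts, so
$$\phi(G)\E_{u,v}\norm{F(u)-F(v)}_1\le\E_{(u,v)\in E}\norm{F(u)-F(v)}_1\le\E_{(u,v)\in E}D(u,v)=\sdp(G)\E_{u,v}D(u,v).$$

\section{The Profile Theorem}

\subsection{A bounded sine polynomial}

The following lemma is the source of the gap.

\begin{lemma}\label{lem:sine}
For every $\Lambda>0$ there are $J\ge1$ and $g(\theta)=\sum_{n=1}^{2^J-1}b_n\sin n\theta$ such that $|g|\le1$, all $b_n\ge0$, $b_{2^i}>0$ for $0\le i<J$, and $\sum_{i<J}b_{2^i}\ge\Lambda$.
\end{lemma}

\begin{proof}
We may ignore the condition $b_{2^i}>0$, since it can be restored by averaging $g$ with $\frac1J\sum_{i<J}\sin2^i\theta$, which at worst halves the sum. Suppose that the lemma fails for some $\Lambda$. Then the convex set of sine polynomials with nonnegative coefficients and $\sum_ib_{2^i}\ge1$ is disjoint from an open ball about $0$ in the space of real continuous functions on the circle. By the Hahn-Banach theorem there is a finite real measure $\nu$ whose integral is at least $1$ on this set. Put $a(n):=\int\sin n\theta\,d\nu$. Testing on $\sin2^i\theta$, and on $\sin\theta+\lambda\sin n\theta$ as $\lambda\to\infty$, gives
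$$a(2^i)\ge1\quad(i\ge0),\qquad a(n)\ge0\quad(n>0),\qquad a(n)\le0\quad(n<0).$$
Replacing $\nu$ by its odd part, we may assume that $\int e^{in\theta}d\nu=i\,a(n)$.

Choose powers of two $n_1<n_2<\cdots$ such that $e^{in_j\theta}$ converges weakly in $L^2(|\nu|)$ to a function $\chi$. Then $|\chi|\le1$, and $e^{-in_j\theta}$ converges weakly to $\bar\chi$. For every $n\in\Z$ we can pass to the two limits in either order:
$$\frac1i\int e^{in\theta}|\chi|^2d\nu=\lim_{l}\lim_{j}a(n+n_j-n_l)=\lim_{j}\lim_{l}a(n+n_j-n_l).$$
The first iterated limit is nonnegative and the second is nonpositive. So all Fourier coefficients of $|\chi|^2\nu$ vanish, and $\chi=0$ almost everywhere with respect to $|\nu|$. But $|\int\chi\,d\nu|=\lim_ja(n_j)\ge1$, a contradiction.
\end{proof}

\subsection{Construction of the system}

Fix $K\ge1$. Take $g$ from Lemma~\ref{lem:sine} with $\Lambda=800\pi K$, put $Q:=2^J$, and define
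$$r(t):=\int_0^tg(2\pi t'/Q)\,dt'=\sum_{n=1}^{Q-1}\frac{Qb_n}{2\pi n}\Big(1-\cos\frac{2\pi nt}Q\Big).$$
This function is even, nonnegative, $Q$-periodic and $1$-Lipschitz, and $r(0)=0$. For $1\le j\le J$ let $r_j$ consist of the terms in which $n$ is an odd multiple of $2^{J-j}$. Then $r=\sum_jr_j$, and $r_j$ has period $2^j$. The coefficient of $1-\cos(2\pi t/2^j)$ in $r_j$ is $2^j\omega_j$, where
$$\omega_j:=\frac{b_{2^{J-j}}}{2\pi}>0,\qquad\Omega:=\sum_j\omega_j\ge400K.$$
Let $t_0:=\max r$. Choose $C_1,C_2\ge1$ such that
\begin{equation}\label{eq:C12}
\sum_j\frac{r_j(t)}{\omega_j}\le C_1\min(1,t^2)\quad\text{for all }t,\qquad\text{and every $r_j$ is $C_2$-Lipschitz.}
\end{equation}

The correction near the origin uses the even function
$$B(t):=\max\big(0,\ t_0+r(t)-2|t|\big).$$
Its support is an interval $[-t_1,t_1]$ with $t_1\le t_0$. Let $\hat B(\zeta):=\int B(t)e(-\zeta t)dt$ and $F(\zeta):=4\pi^2\zeta^2|\hat B(\zeta)|$. The distributional derivative $B''$ is an integrable function plus point masses at $0$ and $\pm t_1$, of total absolute value at most $4+3+3=10$. Since $F=|\widehat{B''}|$, it is bounded by some $F_0$, and $\limsup_{|\zeta|\to\infty}F(\zeta)\le10$ by the Riemann-Lebesgue lemma. Also $F(\zeta)\to0$ as $\zeta\to0$. So there is $\zeta_0>1$ such that
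\begin{equation}\label{eq:F}
F(\zeta)\le11\qquad\text{unless }1/\zeta_0<|\zeta|<\zeta_0.
\end{equation}
Let $\Theta$ be a power of two with $\Theta\ge\max(Q,\zeta_0^2)$.

Everything so far depends only on $K$. Now let $A$ be a large integer, the number of copies, and put
$$\eps:=\frac K{A\Omega},\qquad\delta:=\eps A=\frac K\Omega\le\frac1{400},\qquad S_a:=\Theta^a\quad(1\le a\le A).$$
Thus $\eps\to0$ as $A\to\infty$, while $\delta$ stays fixed. Let $q$ be a power of two with $q\ge\max(Q,2t_0)\,S_A$. Define the rescaled copies and their corrections by
\begin{gather*}
r^a(t):=S_a\,r(t/S_a),\qquad r^a_j(t):=S_a\,r_j(t/S_a),\\
G^a(t):=\min\big(2|t|_q-r^a(t),\ S_at_0\big).
\end{gather*}
All of these are $q$-periodic. Rescaling preserves Lipschitz constants, so $0\le r^a(t)\le|t|_q$ and $0\le G^a(t)\le2|t|_q$. The system is
\begin{align*}
\psi_0&:=20\,p_q+\eps\sum_aG^a,&w_0&:=1,\\
\psi_{a,j}&:=\frac{r^a_j}{\omega_j}+\frac{p_{S_a}}K,&w_{a,j}&:=\eps\,\omega_j\qquad(1\le a\le A,\ 1\le j\le J).
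\end{align*}
Note that
\begin{equation}\label{eq:psi0}
10|t|_q\le\psi_0(t)\le21|t|_q.
\end{equation}

\begin{claim}\label{cl:profiles}
If $A$ is large enough, then $\psi_0$ and all $\psi_{a,j}$ are profiles.
\end{claim}

\begin{proof}
The function $\psi_{a,j}$ has period $2^jS_a$ and nonnegative coefficients, and its first coefficient is $S_a2^j\omega_j/\omega_j=2^jS_a$.

For $|t|\le q/2$ we have $G^a(t)=S_a(B(0)-B(t/S_a))$, and $B(t/S_a)$ is supported in this interval. Hence
$$G^a(t)=\sum_{n\ge1}c^a_n\Big(1-\cos\frac{2\pi nt}q\Big),\qquad|c_n^a|=\frac2qS_a^2\big|\hat B(S_an/q)\big|=\frac{q}{2\pi^2n^2}F(S_an/q).$$
For a given $n$, at most one of the numbers $S_an/q$ lies in $(1/\zeta_0,\zeta_0)$. By \eqref{eq:F},
$$\eps\sum_aF(S_an/q)\le\eps F_0+11\delta\le20$$
when $A$ is large. So $\eps\sum_a|c^a_n|\le10q/(\pi^2n^2)$. By \eqref{eq:parabola}, the coefficients of $\psi_0$ are summable and are at least those of $10p_q$.
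\end{proof}

\begin{claim}\label{cl:E}
The function $G^a+r^a$ is subadditive on $\R$.
\end{claim}

\begin{proof}
Write $E(t):=G^a(t)+r^a(t)=\min(2|t|_q,\ S_at_0+r^a(t))$, and consider $t,t'$. If the first term attains the minimum at both points, then $E(t+t')\le2|t+t'|_q\le E(t)+E(t')$. If the second does at both, then $E(t+t')\le2S_at_0\le E(t)+E(t')$. If the second attains it at $t$ and the first at $t'$, then $E(t+t')\le S_at_0+r^a(t)+|t'|_q\le E(t)+E(t')$.
\end{proof}

\subsection{Subadditivity}

Fix $m$, $\tau>0$ and $x,y\in\R^m$. Let $X:=\tau\sum_\ell|x_\ell|_q$ and $Y:=\tau\sum_\ell|y_\ell|_q$. We may assume that $Y\le X$. Put $\bar X:=\min(1,X)$ and $\bar Y:=\min(1,Y)$. For any $\psi:\R\to\R$ write
$$\partial\psi:=\psi[x]+\psi[y]-\psi[x+y].$$
This is linear in $\psi$, and it is nonnegative if $\psi$ is subadditive. The Lipschitz bounds give
\begin{equation}\label{eq:lip}
|\partial r^a|\le2Y,\qquad|\partial r^a_j|\le2C_2Y.
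\end{equation}
We measure how strongly the pair $x,y$ affects the $a$-th copy by
$$U_{a,j}:=\frac{r^a_j[x]+r^a_j[y]}{\omega_j},\qquad U_a:=\sum_jU_{a,j},\qquad\sigma_a:=\exp\Big(-\frac{p_{S_a}[x]+p_{S_a}[y]}K\Big).$$
The next lemma explains the damping terms $p_{S_a}/K$: its bound does not depend on $A$.

\begin{lemma}\label{lem:damping}
$\sum_a\sigma_a\min(1,U_a)\le16C_1K\bar X$.
\end{lemma}

\begin{proof}
Let $V_b:=\sum_{a\le b}U_a$ and $V_0:=0$. If $P$ is a multiple of $QS_b$, then by \eqref{eq:C12} and periodicity,
$$\sum_{a\le b}\sum_j\frac{r^a_j(t)}{\omega_j}\le C_1\sum_{a}\min\Big(S_a,\frac{|t|_P^2}{S_a}\Big)\le4C_1|t|_P\le8C_1p_P(t),$$
because the $S_a$ are distinct powers of two. Put $\lambda:=1/(8C_1K)\le1$. Taking $b=a-1$ and $P=S_a$ gives $\sigma_a\le e^{-\lambda V_{a-1}}$. Taking $b=A$ and $P=q$ gives $V_A\le4C_1(X+Y)$, so $\lambda V_A\le X$. Since $1-e^{-\lambda U}\ge\frac\lambda2\min(1,U)$ for $U\ge0$,
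$$\sum_a\sigma_a\min(1,U_a)\le\frac2\lambda\sum_a\big(e^{-\lambda V_{a-1}}-e^{-\lambda V_a}\big)=\frac2\lambda\big(1-e^{-\lambda V_A}\big)\le\frac2\lambda\bar X.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:subadd}
If $A$ is large enough, depending only on $K$, then $\Phi(x+y)\le\Phi(x)+\Phi(y)$.
\end{proposition}

\begin{proof}
Let $\Delta:=\Phi(x)+\Phi(y)-\Phi(x+y)$. We first bound $\Delta$ below by a positive product term plus linear terms, and then distinguish two cases.

{\bf i) Linearization.} For real $u,v,z$,
\begin{align*}
(1-e^{-u})+(1-e^{-v})-(1-e^{-(u+v-z)})&=(1-e^{-u})(1-e^{-v})+e^{-u-v}(e^z-1)\\
&\ge(1-e^{-u})(1-e^{-v})+e^{-u-v}z.
\end{align*}
Apply this to each profile $\psi$ with $u=\psi[x]$, $v=\psi[y]$ and $z=\partial\psi$. The factors $e^{-u-v}$ are
$$\rho_0:=e^{-\psi_0[x]-\psi_0[y]},\qquad\rho_{a,j}:=\sigma_ae^{-U_{a,j}}.$$
We keep the product term only for $\psi_0$, where it is at least $\frac12\bar X\bar Y$ by \eqref{eq:psi0}. By Claim~\ref{cl:E} and the subadditivity of $p_P$, we have $\partial\psi_0\ge-\eps\sum_a\partial r^a$ and $\omega_j\partial\psi_{a,j}\ge\partial r^a_j$. Therefore
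\begin{equation}\label{eq:Delta}
\Delta\ge\frac12\bar X\bar Y-\eps\rho_0\sum_a\partial r^a+\eps\sum_{a,j}\rho_{a,j}\,\partial r^a_j.
\end{equation}

{\bf ii) The case $Y\le1$.} Since $r^a=\sum_jr^a_j$, we can rewrite \eqref{eq:Delta} as
$$\Delta\ge\frac12\bar XY+\eps\sum_a(\sigma_a-\rho_0)\,\partial r^a+\eps\sum_{a,j}(\rho_{a,j}-\sigma_a)\,\partial r^a_j.$$
Both $\sigma_a$ and $\rho_0$ lie in $[0,1]$ and are at least $1-42X$, so $|\sigma_a-\rho_0|\le42\bar X$. Also $|\rho_{a,j}-\sigma_a|\le\sigma_a\min(1,U_a)$. By \eqref{eq:lip} and Lemma~\ref{lem:damping},
$$\Delta\ge\bar XY\Big(\frac12-84\,\delta-32\,\eps JC_1C_2K\Big).$$
This is nonnegative for large $A$, because $\delta\le1/400$ and $\eps\to0$.

{\bf iii) The case $Y\ge1$.} Now $\bar X=\bar Y=1$. By \eqref{eq:psi0} and \eqref{eq:lip}, the second term of \eqref{eq:Delta} is at least $-2\delta Ye^{-10Y}\ge-\delta$. The inequality $1-\cos(\alpha+\beta)\le2(1-\cos\alpha)+2(1-\cos\beta)$ gives $\partial r^a_j\ge-\omega_jU_{a,j}$. Hence
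$$\rho_{a,j}\,\partial r_j^a\ge-\omega_j\sigma_aU_{a,j}e^{-U_{a,j}}\ge-\omega_j\sigma_a\min(1,U_a).$$
By Lemma~\ref{lem:damping}, $\Delta\ge\frac12-\delta-16\,\eps\,\Omega C_1K$, which is positive for large $A$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:profile}}
Take $A$ large enough for Claim~\ref{cl:profiles} and Proposition~\ref{prop:subadd}. The system is then subadditive, and its mass is $1+\eps A\Omega=1+K$. Finally,
$$\psi_0(t)+\sum_{a,j}w_{a,j}\psi_{a,j}(t)=\psi_0(t)+\eps\sum_ar^a(t)+\frac{\eps\Omega}K\sum_ap_{S_a}(t)\le(21+\delta+1)|t|\le23|t|.$$
\end{proofof}

\section{The Transfer Theorem}

Fix a subadditive system $(w_i,\psi_i)$ of mass $M$ and slope at most $s$, and let $q$ be its largest period. Let $m$ be such that $\log m$ is a power of two, and put
$$W:=(\log m)^2,\qquad\tau:=\frac{200W}m.$$
Throughout this section the system is fixed and $m$ is sufficiently large. For nonzero $\eta\in\frac1q\Z$, the {\em order} $\ord(\eta)$ is the least $P\in\{1/W,2/W,4/W,\ldots,q\}$ with $P\eta\in\Z$.

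\subsection{The lattice and the graph}

\begin{lemma}\label{lem:lattice}
There is a lattice $q\Z^m\subseteq L\subseteq\frac1W\Z^m$ with the following properties. Here $P$ ranges over $\{1,2,4,\ldots,q\}$ and $H_P:=(L+P\Z^m)/P\Z^m$.
\begin{enumerate}
\item[(a)] Every nonzero $\xi\in L^*$ satisfies $\sum_{\ell:\,\xi_\ell\ne0}1/\ord(\xi_\ell)\ge W$.
\item[(b)] $|H_P|\le m^{8WP}$.
\item[(c)] Every nonzero $h\in H_P$ satisfies $\big|\frac1m\sum_\ell e(h_\ell/P)\big|\le m^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $R\in\{2/W,4/W,\ldots,q\}$ choose $2WR\log m$ independent uniform vectors $z\in\{0,\ldots,Wq-1\}^m$, which we call the vectors of level $R$. Let $L$ be generated by $q\Z^m$ and all the vectors $\frac R2z$.

(a) A fixed nonzero vector in $\Z_2^m$ is orthogonal modulo 2 to all vectors of level $R$ with probability $m^{-2WR}$. There are at most $m^{WR}$ nonzero vectors of weight at most $WR$. So with probability $1-o(1)$, for every $R$, none of them is orthogonal to level $R$.

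Now let $\xi\in L^*\subseteq\frac1q\Z^m$ be nonzero, and let $R$ be the largest order of its nonzero coordinates. If $R=1/W$, a single coordinate gives (a). Otherwise $R\xi$ is an integer vector whose odd coordinates are those where $\xi$ has order $R$. For $z$ of level $R$ we have $\ip{\xi,\frac R2z}\in\Z$, so $\ip{R\xi,z}$ is even. Hence more than $WR$ coordinates have order $R$, which gives (a).

(b) Modulo $P$, the generators of level $R>P$ vanish, and those of level $R\le P$ are annihilated by $2P/R$. So every element of $H_P$ is a combination of the latter with coefficients in $\{0,\ldots,2P/R-1\}$. The logarithm of the number of such combinations is
$$\sum_{R\le P}2WR\log m\cdot\log(2P/R)\le2WP\log m\sum_{k\ge0}(k+1)2^{-k}=8WP\log m.$$

(c) Fix one of these combinations. The coordinates of the resulting vector $h$ are independent and uniform in one finite subgroup of $\R/P\Z$. If that subgroup is trivial then $h=0$. Otherwise $e(h_\ell/P)$ has mean zero, and by Hoeffding's inequality the bound in (c) fails with probability at most $4\exp(-m^{1/3}/8)$. There are only $\exp(O(\log^3m))$ combinations, so (c) holds with probability $1-o(1)$.
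\end{proof}

Next we choose a fine cyclic subgroup of the torus $\R^m/L$. Since $W\Z^m\subseteq L^*$, the Hermite normal form of $L^*$ is an upper triangular matrix $\bU$, with entries in $[0,W]$, whose rows are a basis of $L^*$. The columns of the upper triangular matrix $\bU^{-1}$ are a basis of $L$. Let $\bZ$ be the matrix with ones in positions $(k+1,k)$ and zeros elsewhere, and put
$$\bT:=m^2I+\bZ\bU.$$
In both the $\ell_1$ and the $\ell_\infty$ operator norm, $\norm{\bZ\bU}\le mW\le m^2/2$. So in both norms
\begin{equation}\label{eq:T}
\norm{\bT}\le2m^2,\qquad\norm{\bT^{-1}}\le2/m^2.
\end{equation}
The matrix $\bT\bU^{-1}=m^2\bU^{-1}+\bZ$ has integer entries, because $W$ divides $m^2$. Hence $L\subseteq\bT^{-1}\Z^m$. Let $e_1,\ldots,e_m$ be the standard basis, and define
$$\Gamma:=\bT^{-1}\Z^m/L,\qquad\gamma_k:=\bT^{-1}e_k.$$
Let $G$ be the Cayley graph of $\Gamma$ with generators $\pm\gamma_1,\ldots,\pm\gamma_m$.

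\begin{claim}\label{cl:cyclic}
$G$ is a simple, connected, $2m$-regular circulant graph.
\end{claim}

\begin{proof}
The $\gamma_k$ generate the finite group $\Gamma\cong\Z^m/\bT L$. For $k<m$, the $k$-th column of $\bT\bU^{-1}$ is $e_{k+1}$ plus an integer combination of $e_1,\ldots,e_k$. So $e_1$ generates $\Z^m/\bT L$, and $\Gamma$ is cyclic. The vectors $\pm\gamma_k$ are distinct and nonzero in $\R^m$, and their entries are at most $2/m^2$ in absolute value. Nonzero vectors of $L$ have an entry of absolute value at least $1/W$. So the generators remain distinct and nonzero in $\Gamma$.
\end{proof}

\subsection{Expansion of the graph}

The next lemma is the precise form of \eqref{eq:introline}. Fourier coefficients are taken with respect to the uniform probability measure.

\begin{lemma}\label{lem:line}
Let $f:\R/q\Z\to\{0,1\}$ be piecewise constant with $qv$ jumps. Then
$$\sum_{\eta\in\frac1q\Z\setminus\{0\}}\frac{|\hat f(\eta)|^2}{\ord(\eta)}\le4v.$$
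\end{lemma}

\begin{proof}
We may assume $v>0$. For $P\in\{1/W,2/W,\ldots,q\}$, let $f_P$ be the average of the translates of $f$ by $P\Z$. It is $P$-periodic with values in $[0,1]$, and its total variation over one period is at most $Pv$. So its variance is at most $\min(1,Pv)^2$. That variance equals $\sum_{\eta\in\frac1P\Z\setminus\{0\}}|\hat f(\eta)|^2$, and this sum includes all frequencies of order $P$. Thus the left side of the lemma is at most $\sum_P\min(1/P,Pv^2)$. The terms with $P\le1/v$ add up to at most $2v$, and so do the others.
\end{proof}

\begin{proposition}\label{prop:expansion}
$\phi(G)\ge W/(32m^3)$.
\end{proposition}

\begin{proof}
Let $S\subseteq\Gamma$ have measure $0<\mu\le1/2$, and let $I_k$ be the probability that exactly one of $x,x+\gamma_k$ lies in $S$, for uniform $x\in\Gamma$. Then $\sum_kI_k=2m\mu\,\phi(S)$.

Let $f$ be the indicator of $S+\bT^{-1}[0,1)^m$. We view it as an $L$-periodic function on $(\R/q\Z)^m$. Its mean is $\mu$, and its Fourier coefficients are supported on $L^*$. For $|\lambda|\le1$, a shift by $\lambda\gamma_k$ changes $f$ on a set of measure $|\lambda|I_k$. Since $e_\ell=\sum_k\bT_{k\ell}\gamma_k$, for small $\lambda>0$ we get
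$$\E_x|f(x+\lambda e_\ell)-f(x)|\le\lambda\sum_k|\bT_{k\ell}|\,I_k.$$
The restriction of $f$ to almost every line in direction $e_\ell$ is piecewise constant. Let $v_\ell$ be the average, over these lines, of the number of jumps per unit length. Dividing by $\lambda$ and applying Fatou's lemma as $\lambda\to0$ gives $v_\ell\le\sum_k|\bT_{k\ell}|I_k$. By \eqref{eq:T}, $\sum_\ell v_\ell\le2m^2\sum_kI_k$.

Apply Lemma~\ref{lem:line} on each line and average. By Parseval's identity in the other coordinates,
$$\sum_{\xi:\,\xi_\ell\ne0}\frac{|\hat f(\xi)|^2}{\ord(\xi_\ell)}\le4v_\ell.$$
Summing over $\ell$ and using Lemma~\ref{lem:lattice}(a),
$$W\mu(1-\mu)=W\sum_{\xi\ne0}|\hat f(\xi)|^2\le4\sum_\ell v_\ell\le16m^3\mu\,\phi(S).\qedhere$$
\end{proof}

\subsection{The SDP solution}

For $P\in\{1,2,4,\ldots,q\}$, call $x\in\R^m$ {\em $P$-small} if $\frac1m\sum_\ell|x_\ell|_P^2\le10^{-3}$. This depends only on $x$ modulo $P$, and a $P$-small vector is $P'$-small for all powers of two $1\le P'\le P$.

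\begin{claim}\label{cl:small}
Each coset $x+H_P$ contains at most one $P$-small element. If $\psi$ is a profile of period $P$ and $x$ is not $P$-small, then $\psi[x]\ge W/q$.
\end{claim}

\begin{proof}
We use $8|t|_P^2/P^2\le1-\cos(2\pi t/P)\le2\pi^2|t|_P^2/P^2$. The difference $h$ of two $P$-small vectors has $\frac1m\sum_\ell|h_\ell|_P^2\le4\cdot10^{-3}$, so $\frac1m\sum_\ell\cos(2\pi h_\ell/P)\ge0.9$. By Lemma~\ref{lem:lattice}(c), it is not a nonzero element of $H_P$. If $x$ is not $P$-small, then $c_1\ge P$ gives $\psi[x]\ge\tau m\cdot8\cdot10^{-3}/P\ge W/q$.
\end{proof}

The following lemma is the main step. It shows that $e^{-\psi[x]}$ can be made $L$-periodic, while remaining positive definite, with negligible error.

\begin{lemma}\label{lem:kernel}
Let $\psi$ be a profile of period $P\le q$. There is a function $\tilde R(x)=\sum_{\xi\in L^*}c_\xi\cos2\pi\ip{\xi,x}$, with $c_\xi\ge0$ and $\sum_\xi c_\xi<\infty$, such that for all $x\in\R^m$,
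$$\Big|\tilde R(x)-\max_{h\in H_P}e^{-\psi[x+h]}\Big|\le m^{-5}.$$
\end{lemma}

\begin{proof}
Let $c_n$ be the coefficients of $\psi$. We define a random character, periodize its transform, and show that one term dominates.

{\bf i) A random character.} Independently for each $\ell\le m$ and $n\ge1$, take a Poisson number, with mean $\tau c_n$, of vectors $\pm\frac nPe_\ell$ with independent uniform signs. Let $\xi\in\frac1P\Z^m$ be the sum of all these vectors. Then $\E\, e(\ip{\xi,x})=e^{-\psi[x]}$. Let $N$ be the number of vectors with $n=1$. It is Poisson with mean $\tau mc_1\ge200WP$, so $N<100WP$ has probability at most $e^{-W}$. Define the real, $P$-periodic function
$$R(x):=\E\big[e(\ip{\xi,x})\,{\bf 1}_{N\ge100WP}\big].$$
Given $N$, the vectors with $n=1$ are independent and uniform in $\{\pm e_\ell/P\}$, and they are independent of the other vectors. Therefore
\begin{equation}\label{eq:R}
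\big|R(x)-e^{-\psi[x]}\big|\le e^{-W},\qquad|R(x)|\le|\beta(x)|^{100WP},\qquad\text{where }\beta(x):=\frac1m\sum_\ell\cos\frac{2\pi x_\ell}P.
\end{equation}

{\bf ii) Periodization.} Let $\tilde R(x):=\sum_{h\in H_P}R(x+h)$. A vector of $\frac1P\Z^m$ annihilates $H_P$ exactly when it lies in $L^*$. So
$$\tilde R(x)=|H_P|\cdot\E\big[e(\ip{\xi,x})\,{\bf 1}_{N\ge100WP}\,{\bf 1}_{\xi\in L^*}\big],$$
which has the required form.

{\bf iii) The other terms are negligible.} Fix $x$, and let $\mathcal E$ be the set of $h\in H_P$ with $|\beta(x+h)|>m^{-1/10}$. By \eqref{eq:R} and Lemma~\ref{lem:lattice}(b), the terms outside $\mathcal E$ contribute at most $m^{8WP}m^{-10WP}\le m^{-2W}$ in absolute value.

We bound $|\mathcal E|$ as in the Johnson bound. By Lemma~\ref{lem:lattice}(c), the unit vectors $m^{-1/2}(e(h_\ell/P))_\ell$, for $h\in\mathcal E$, have pairwise inner products of modulus at most $m^{-1/3}$. So their Gram matrix has norm at most $1+|\mathcal E|m^{-1/3}$. Each of them has inner product of modulus more than $m^{-1/10}$ with the unit vector $m^{-1/2}(e(-x_\ell/P))_\ell$. Hence $|\mathcal E|m^{-1/5}\le1+|\mathcal E|m^{-1/3}$, and $|\mathcal E|\le m$.

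Let $h^*$ minimize $\psi[x+h]$. For any $h\ne h^*$, at least one of $x+h$ and $x+h^*$ is not $P$-small, so $\psi[x+h]\ge W/q$ by Claim~\ref{cl:small}. By \eqref{eq:R},
$$\big|\tilde R(x)-e^{-\psi[x+h^*]}\big|\le e^{-W}+m\big(e^{-W/q}+e^{-W}\big)+m^{-2W}.$$
This is at most $m^{-5}$, since $W=\log^2m$ and $q$ is fixed.
\end{proof}

Let $\tilde R_i$ be the function given by Lemma~\ref{lem:kernel} for $\psi_i$. Define the $L$-periodic functions
$$D_0(x):=\sum_iw_i\big(\tilde R_i(0)-\tilde R_i(x)\big),\qquad D(x):=D_0(x)+m^{-4}\,{\bf 1}_{x\notin L}.$$
The restriction of $D$ to $\Gamma$ has the form required by Fact~\ref{fact:sdp}.

\begin{proposition}\label{prop:sdp}
The function $D$ is subadditive. Moreover,
$$\max_kD(\gamma_k)\le(1+o(1))\frac{400\,sW}{m^3},\qquad\E_{x\in\Gamma}D(x)\ge(1-o(1))M.$$
\end{proposition}

\begin{proof}
We compare $D_0$ with the subadditive function $\Phi$ of \eqref{eq:Phi}.

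{\bf i) Triangle inequality.} Lemma~\ref{lem:kernel} gives $|\tilde R_i(0)-1|\le m^{-5}$ and $\tilde R_i(x)\ge e^{-\psi_i[x]}-m^{-5}$. So for every $x\in\R^m$,
\begin{equation}\label{eq:upper}
D_0(x)\le\Phi(x)+2Mm^{-5}.
\end{equation}
Conversely, we claim that every coset of $L$ has a representative $x$ with
\begin{equation}\label{eq:lower}
D_0(x)\ge\Phi(x)-3Mm^{-5}.
\end{equation}
Let $P^*$ be the largest $P\in\{1,2,\ldots,q\}$ for which the coset has a $P$-small element, and let $x$ be such an element. If there is no such $P$, put $P^*=0$ and choose $x$ arbitrarily. For $P\le P^*$ the vector $x$ is $P$-small, so no other element of $x+H_P$ is. For $P>P^*$ no element of $x+H_P$ is $P$-small. In both cases, Claim~\ref{cl:small} shows that a profile $\psi_i$ of period $P$ satisfies
$$\max_{h\in H_P}e^{-\psi_i[x+h]}\le e^{-\psi_i[x]}+e^{-W/q}\le e^{-\psi_i[x]}+m^{-5}.$$
With Lemma~\ref{lem:kernel} this proves \eqref{eq:lower}.

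Now take two cosets, with representatives $x,y$ satisfying \eqref{eq:lower}. If one of them is $L$, the triangle inequality for $D$ is an equality. Otherwise,
$$D(x+y)\le\Phi(x)+\Phi(y)+2Mm^{-5}+m^{-4}\le D_0(x)+D_0(y)+8Mm^{-5}+m^{-4}\le D(x)+D(y).$$

{\bf ii) Edge lengths.} By the slope bound and \eqref{eq:T}, $\Phi(\gamma_k)\le\tau s\norm{\gamma_k}_1\le400\,sW/m^3$. The first estimate now follows from \eqref{eq:upper}.

{\bf iii) Average distance.} Let $x$ be uniform in $\Gamma$ and $\theta$ uniform in $[0,1)^m$. Then $x':=x+\bT^{-1}\theta$ is uniform in $\R^m/L$, and $\norm{x'-x}_\infty\le2/m^2$. If $x+H_P$ has a $P$-small element, then $x'+H_P$ has an element $y$ with $\frac1m\sum_\ell|y_\ell|_P^2\le2\cdot10^{-3}$. A uniform point of $(\R/P\Z)^m$ has this property with probability $e^{-\Omega(m)}$, by Hoeffding's inequality, since $\E|t|_P^2=P^2/12$. By Lemma~\ref{lem:lattice}(b) and a union bound, with probability $1-o(1)$ there is no $P$ for which $x+H_P$ has a $P$-small element. For such $x$, Claim~\ref{cl:small} and Lemma~\ref{lem:kernel} give $\tilde R_i(x)=o(1)$ for all $i$, so $D(x)\ge(1-o(1))M$. Since $D\ge0$, the second estimate follows.
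\end{proof}

\begin{proofof}{Theorem~\ref{thm:transfer}}
By Claim~\ref{cl:cyclic}, $G$ is a simple connected circulant graph of degree $2m$. By Fact~\ref{fact:sdp} and Propositions~\ref{prop:expansion} and~\ref{prop:sdp},
$$\sdp(G)\le(1+o(1))\frac{400\,sW}{Mm^3}\le(1+o(1))\frac{12800\,s}{M}\,\phi(G).$$
Every sufficiently large admissible value of $m$ therefore gives a graph as required.
\end{proofof}

\begin{thebibliography}{DJR{\etalchar{+}}24}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AGS13]{AGS13} S.~Arora, R.~Ge, and A.~K. Sinop. Towards a better approximation for sparsest cut? In {\em FOCS}, 2013.

\bibitem[ARV09]{ARV09} S.~Arora, S.~Rao, and U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. {\em J. ACM}, 56(2), 2009.

\bibitem[Ban93]{Ban93} W.~Banaszczyk. New bounds in some transference theorems in the geometry of numbers. {\em Math. Ann.}, 296, 1993.

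\bibitem[BGH+15]{BGH15} B.~Barak, P.~Gopalan, J.~H{\aa}stad, R.~Meka, P.~Raghavendra, and D.~Steurer. Making the long code shorter. {\em SIAM J. Comput.}, 44(5), 2015.

\bibitem[BS83]{BS83} E.~S. Barnes and N.~J.~A. Sloane. New lattice packings of spheres. {\em Canad. J. Math.}, 35, 1983.

\bibitem[DJR+24]{DJRVZ24} T.~d'Orsi, C.~Jones, J.~Ruotolo, S.~Vadhan, and J.~Zhang. Sparsest cut and eigenvalue multiplicities on low degree Abelian Cayley graphs. Preprint, 2024.

\bibitem[DKSV06]{DKSV06} N.~Devanur, S.~Khot, R.~Saket, and N.~Vishnoi. Integrality gaps for sparsest cut and minimum linear arrangement problems. In {\em STOC}, 2006.

\bibitem[GS13]{GS13} V.~Guruswami and A.~K. Sinop. Approximating non-uniform sparsest cut via generalized spectra. In {\em SODA}, 2013.

\bibitem[GVZ14]{GVZ14} P.~Gopalan, S.~Vadhan, and Y.~Zhou. Locally testable codes and Cayley graphs. In {\em ITCS}, 2014.

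\bibitem[Hel54]{Hel54} H.~Helson. Proof of a conjecture of Steinhaus. {\em Proc. Nat. Acad. Sci. USA}, 40, 1954.

\bibitem[KKRT16]{KKRT16} B.~Klartag, G.~Kozma, P.~Ralli, and P.~Tetali. Discrete curvature and abelian groups. {\em Canad. J. Math.}, 68, 2016.

\bibitem[KM13]{KM13} D.~Kane and R.~Meka. A PRG for Lipschitz functions of polynomials with applications to sparsest cut. In {\em STOC}, 2013.

\bibitem[KN06]{KN06} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. {\em Math. Ann.}, 334, 2006.

\bibitem[KV15]{KV15} S.~Khot and N.~Vishnoi. The unique games conjecture, integrality gap for cut problems and embeddability of negative type metrics into $\ell_1$. {\em J. ACM}, 62(1), 2015.

\bibitem[Ope26a]{Ope26a} OpenAI. Near-square-root logarithmic integrality gaps for uniform sparsest cut. Preprint, github.com/openai/math, 2026.

\bibitem[Ope26b]{Ope26b} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, github.com/openai/math, 2026.

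\bibitem[OT13]{OT13} S.~Oveis Gharan and L.~Trevisan. Improved ARV rounding in small-set expanders and graphs of bounded threshold rank. arXiv:1304.2060, 2013.

\bibitem[PS87]{PS87} A.~Paz and C.-P. Schnorr. Approximating integer lattices by lattices with cyclic factor groups. In {\em ICALP}, 1987.

\bibitem[Sta26]{Sta26} G.~Stamoulis. Integrality gap bounds for the Goemans-Linial SDP on finite Abelian Cayley graphs. arXiv:2609.05368, 2026.

\bibitem[Tre21]{Tre21} L.~Trevisan. ARV on Abelian Cayley graphs. Blog post, {\em in theory}, 2021.

\end{thebibliography}

\end{document}
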